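\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal degrees in the matrix Fej\'er-Riesz theorem]{Optimal degrees in the matrix Fej\'er-Riesz theorem for a union of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matrix polynomial $F$ that is positive semidefinite on a compact semialgebraic set $K\subset\RR$ is a weighted sum of hermitian squares of degree at most $\deg F+D(K)$. Sun and Zalar proved that $D(K)=0$ for an interval and a point. Jindal and Zalar proved that the optimal increment $D(K)$ is always finite, but unbounded as $K$ varies. We compute it for every union of two intervals: $D(K)=\lceil 1/(2\omega)\rceil$, where $\omega$ is the least equilibrium mass of an interval of $K$. For every union of $m$ intervals we determine $D(K)$ up to an absolute constant factor in terms of the Green function. In particular $1/(2\omega)\le D(K)\le C(\log m)/\omega$, and the logarithm cannot be removed. The results also hold for operator coefficients.
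\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fej\'er and Riesz, a nonnegative trigonometric polynomial is the squared modulus of a polynomial of the same degree. This remains true for matrix coefficients (see \cite{DR10}), and on the real line it reads as follows. We write $A^*(x)=\sum A_i^*x^i$ for $A(x)=\sum A_ix^i$, and call $F$ hermitian if $F=F^*$.

\begin{theorem}\label{thm:FR}
A hermitian matrix polynomial $F$ that is positive semidefinite on $\RR$ equals $A^*A$ for a square matrix polynomial $A$ with $2\deg A=\deg F$.
\end{theorem}

If positivity is assumed only on a set
\[
K=I_1\cup\dots\cup I_m,\qquad I_j=[a_j,b_j],\qquad a_j\le b_j<a_{j+1},
\]
then the squares need weights. The \textbf{natural description} of $K$ consists of $x-a_1$, $b_m-x$ and $(x-b_j)(x-a_{j+1})$ for $1\le j<m$. Let $\cQ$ be the set of products of distinct members of this list. It contains $1$ and
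\[
R(x):=-\prod_{j=1}^m(x-a_j)(x-b_j).
\]
A \textbf{certificate of degree $N$} for $F$ is an identity
\begin{equation}\label{eq:cert}
F=\sum_{q\in\cQ}q\,A_q^*A_q,\qquad \deg (qA_q^*A_q)\le N,
\end{equation}
with possibly rectangular matrix polynomials $A_q$. Let $D(K)$ be the least integer $d\geq0$ such that every hermitian matrix polynomial $F$, of any size and degree, that is positive semidefinite on $K$ has a certificate of degree $\deg F+d$.

Scalar polynomials need no increase in degree \cite[Theorem 4.1]{KMS05}. Consequently $D(K)$ is unchanged if all polynomials nonnegative on $K$ are admitted as weights. For matrices, $D(K)=0$ when $K$ is an interval \cite{DS02}, and certificates without a degree bound exist for every $K$ \cite{Zal16}. Sun and Zalar proved the first statement below and raised the question of degree bounds for other compact sets. The other statements are due to Jindal and Zalar, whose upper bounds also cover operator coefficients.

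\begin{theorem}[{\cite[Theorem 1.3]{SZ25}, \cite[Theorems A, B, C]{JZ26}}]\label{thm:known}\
\begin{enumerate}
\item If $K=\{a\}\cup[b,c]$, then $D(K)=0$.
\item $D(K)$ is finite for every $K$.
\item There are unions of two intervals, one of which shrinks to a point, for which $D(K)\to\infty$.
\item $D(K)$ stays bounded if $K$ lies in a fixed interval and the lengths of its intervals and of its gaps are bounded away from zero.
\end{enumerate}
\end{theorem}

The proof in \cite{SZ25} solves a truncated moment problem. The one in \cite{JZ26} transfers positivity to $[0,1]$ through a matrix pencil and then cancels a scalar multiplier. A blow-up of degrees resembling (3) was found earlier by Scheiderer \cite{Sch11} on degenerating curves of genus one. Theorem \ref{thm:known} gives neither the value nor the order of magnitude of $D(K)$ for two or more intervals. We show that both are governed by the potential theory of $K$.

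\subsection{Main results and reader's guide}

From now on $m\ge2$ and $a_j<b_j$ for all $j$. Let $\mu$ be the equilibrium measure of $K$, and put
\[
\omega:=\min_j\mu(I_j).
\]
For two intervals the answer is exact.

\begin{theorem}\label{thm:two}
If $K$ is a union of two intervals, then
\[
D(K)=\Big\lceil\frac1{2\omega}\Big\rceil .
\]
For every $n\ge2$ there is a $2\times2$ polynomial of degree $n$ that needs the full increment.
\end{theorem}

For more intervals a second quantity enters. Let $G(z,e)$ be the Green function of $\Omega:=(\CC\cup\{\infty\})\setminus K$, let $G(z):=G(z,\infty)$, and let $c_j$ be the point where $G$ is largest on $(b_j,a_{j+1})$. Put
\[
\Lambda:=\max_{1\le j<m}\ \frac1{G(c_j)}\sum_{i\ne j}G(c_i,c_j).
\]
Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm:general}
For every finite union of at least two intervals,
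\[
\frac1{12}\Big(\frac1\omega+\Lambda\Big)\le D(K)\le C\Big(\frac1\omega+\Lambda\Big).
\]
The upper bound holds already for certificates of the form $F=A^*A+R\,B^*B$.
\end{theorem}

Theorem \ref{thm:two} suggests that $D(K)\le C/\omega$ in general. This is false, and the loss is exactly a logarithm.

\begin{theorem}\label{thm:log}
For every union of $m\geq 2$ intervals,
\[
\Big\lceil\frac1{2\omega}\Big\rceil\le D(K)\le \frac{C\log m}{\omega}.
\]
For every $m\ge 2$ there is such a set with $\omega=1/m$ and $D(K)\ge c\,m\log m$.
\end{theorem}

In particular, the hypothesis on the gaps in Theorem \ref{thm:known}(4) is unnecessary.

\begin{corollary}\label{cor:length}
$D(K)\le C\,(\log m)\,(b_m-a_1)/\min_j(b_j-a_j)$.
\end{corollary}

In Section \ref{sec:prelim} we factor $F$ on the curve $w^2=R(x)$. The factor is multivalued, and its monodromy is the obstacle to a certificate. In Section \ref{sec:lower} we turn certificates into isometries that remove this monodromy, and deduce the lower bounds. Section \ref{sec:two} proves Theorem \ref{thm:two} by removing the monodromy one linear factor at a time. Section \ref{sec:upper} proves Theorem \ref{thm:general} by an $L^2$ construction of $B$. Theorem \ref{thm:log} and Corollary \ref{cor:length} are proved in Section \ref{sec:log}.

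\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Reductions}\label{ssec:red}

Fix $N$ and a set of weights containing $1$, such as $\cQ$ or $\{1,R\}$. The polynomials that have a certificate of degree $N$ with these weights form a closed cone. For operator coefficients this cone is closed even under bounded coefficientwise limits in the weak operator topology \cite[Section 3]{JZ26}. Replacing $F$ by $F+\varepsilon I$, we may therefore assume in the proofs of upper bounds that $F\succ0$ on $K$. Compressing to finite-dimensional subspaces extends these bounds to operator polynomials.

For real symmetric $F$, the real part of a certificate is a real certificate. Conversely, $F\oplus\overline F$ is unitarily equivalent to a real symmetric polynomial for every hermitian $F$. So $D(K)$ is the same over $\RR$ and over $\CC$, and we work over $\CC$.

\subsection{Green functions and the comb map}\label{ssec:comb}

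The gaps of $K$ are $J_j=(b_j,a_{j+1})$ for $1\le j<m$, together with $J_0=(-\infty,a_1)$ and $J_m=(b_m,\infty)$. Let $\mu_e$ be the harmonic measure of $\Omega$ at $e$, so that $\mu=\mu_\infty$. Let $\beta_e$ be a multivalued holomorphic function on $\Omega$ with $|\beta_e|=e^{-G(\cdot,e)}$. A small positive loop around $I_j$ multiplies $\beta_e$ by $\exp(-2\pi i\mu_e(I_j))$.

Put $t_0=0$, $t_j=\pi\mu(I_1\cup\dots\cup I_j)$ and $h_j=G(c_j)$. There is a conformal map $\Theta$, with $\im\Theta=G$, from the upper half-plane onto the \textbf{comb}
\[
\{0<\re\Theta<\pi,\ \im\Theta>0\}\setminus\bigcup_{j=1}^{m-1}(t_j,t_j+ih_j].
\]
It sends $I_j$ to $[t_{j-1},t_j]$, each bounded gap to the two sides of a slit, and $J_0,J_m$ to the two vertical sides. Every comb with finitely many slits arises from some $K$. See \cite{EY12} for these facts.

\subsection{The curve and symmetric bundles}

Let $X$ be the compact Riemann surface of $w^2=R(x)$, and let $X'$ be $X$ without the two points over $\infty$. Put $\iota(x,w)=(x,-w)$ and $\tau(x,w)=(\bar x,\bar w)$. Over the gaps, $\tau=\iota$. The fixed set $\Gamma$ of $\tau$ consists of one oval $\Gamma_j$ over each $I_j$. Its complement has two components $X_\pm$, which $x$ maps biholomorphically onto $\Omega$. We identify $X_+$ with $\Omega$.

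A unitary representation of $\pi_1(\Omega\setminus\{\infty\})$ defines a flat bundle on $X'\setminus X_-$. We call its pullback $V$ to $X'$, under the folding map that identifies $P$ with $\tau P$, a \textbf{symmetric bundle}. Holomorphic sections are multivalued holomorphic functions with the given monodromy. The fibres at $P$ and $\tau P$ coincide. So a holomorphic section $\Psi$ of $\Hom(\CC^p,V)$ has a holomorphic adjoint
\[
\Psi^\#(P):=\Psi(\tau P)^*,
\]
which equals $\Psi^*$ on $\Gamma$. A section has \textbf{order} $k$ if its norm is $O(|x|^k)$ as $x\to\infty$. A single-valued holomorphic function of finite order is of the form $A(x)+wB(x)$ with polynomials $A,B$.

\begin{lemma}\label{lem:reflect}
Let $\Phi$ be a multivalued holomorphic square matrix function on $X'$, with $\det\Phi\not\equiv0$, whose branches differ by constant unitary left factors. Suppose $\Phi^*\Phi=F(x)$ on $\Gamma$ for a polynomial $F$. Then $\Phi$ is a section of $\Hom(\CC^p,V)$ for a symmetric bundle $V$, and $\Phi^\#\Phi=F(x)$.
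\end{lemma}

\begin{proof}
Near each point of $\Gamma$, every branch satisfies
\begin{equation}\label{eq:reflect}
\Phi(P)=\big(\Phi(\tau P)^*\big)^{-1}F(x(P)).
\end{equation}
This formula commutes with unitary left factors. Hence it describes the continuation of $\Phi$ to $X_-$ as a section of the symmetric bundle defined by the monodromy on $X_+$.
\end{proof}

For example, the lemma applies to $\sqrt q$ for $q\in\cQ$, whose monodromy is by signs. The next lemma is the standard outer factorization on a multiply connected domain (compare \cite{AD76}), continued to $X'$.

\begin{lemma}\label{lem:factor}
Let $F$ be a hermitian $p\times p$ polynomial of degree at most $n$ with $F\succ0$ on $K$. There are a symmetric bundle $V$ of rank $p$, with monodromy $(-1)^n$ around $\infty$, and a holomorphic section $\Psi$ of $\Hom(\CC^p,V)$ of order $n/2$, such that $\Psi^\#\Psi=F(x)$. Moreover, $\beta_\infty^{n/2}\Psi$ and its inverse are bounded on $X_+$.
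\end{lemma}

\begin{proof}
Lift to the unit disc, the universal cover of $X_+$. Arcs covering $\Gamma$ fill almost all of the unit circle, and there the lift of $F$ is bounded with bounded inverse. By the Wiener--Masani theorem \cite{WM57} it equals $\Psi_0^*\Psi_0$ almost everywhere, where $\Psi_0$ and $\Psi_0^{-1}$ are bounded and holomorphic in the disc. Such a factor is unique up to a constant unitary left factor. So $\Psi_0$ descends to a multivalued function on $X_+$ with unitary monodromy.

Put $\Psi=\beta_\infty^{-n/2}\Psi_0$ on $X_+$, and define $\Psi$ on $X_-$ by \eqref{eq:reflect}. The two parts are bounded near $\Gamma$ and have the same boundary values almost everywhere. They therefore form one holomorphic section. It has order $n/2$ on both halves.
\end{proof}

\section{Certificates give isometries}\label{sec:lower}

This section contains all our lower bounds.

\begin{proposition}\label{prop:lower}\
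\begin{enumerate}
\item For every $n\ge2$ there is a hermitian $2\times2$ polynomial of degree $n$, positive semidefinite on $K$, that has no certificate of degree less than $n+1/(2\omega)$.
\item If $1\le j<m$ and $z\in J_j$, then
\[
\sum_{1\le i<m,\ i\ne j}\ \max_{J_i}G(\cdot,z)\le 2\big(D(K)+2m\big)G(z).
\]
\end{enumerate}
\end{proposition}

We prepare the proof with three lemmas. The first supplies test polynomials. In it, $K^*\subset\RR\cup\{\infty\}$ is a union of $r\ge2$ disjoint closed arcs with finite endpoints, and $X^*$ is the double cover of the sphere branched at these endpoints, with ovals over $K^*$. A unitary character $\chi$ of the fundamental group of the complement of $K^*$ defines, by folding, a flat line bundle $\mathcal L$ on the compact surface $X^*$.

\begin{lemma}\label{lem:test}
There are integers $d_1,d_2\ge0$ with $d_1+d_2=r$, and sections $\varphi_1,\varphi_2$ of $\mathcal L$, holomorphic over $\CC$, such that
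\[
\Phi(P)=\begin{pmatrix}\varphi_1(P)&\varphi_2(P)\\ \varphi_1(\iota P)&\varphi_2(\iota P)\end{pmatrix}
\]
is invertible off the branch points, and $\Phi\diag(x^{-d_1},x^{-d_2})$ is holomorphic and invertible over $\infty$. If $\chi\ne1$, then $d_1,d_2\ge1$. The function $\Phi^\#\Phi$ is a hermitian polynomial in $x$ of degree at most $2\max(d_1,d_2)$, positive semidefinite on $K^*\cap\RR$.
\end{lemma}

\begin{proof}
The direct image of $\mathcal L$ under $x$ is a bundle of rank two on the sphere. By the Birkhoff--Grothendieck theorem it is isomorphic to $\mathcal O(-d_1)\oplus\mathcal O(-d_2)$. Since $\mathcal L$ has degree $0$ and $X^*$ has genus $r-1$, Riemann--Roch gives $2-d_1-d_2=2-r$. By the maximum principle, global holomorphic sections of $\mathcal L$ are flat. Their space therefore has dimension at most one, and is zero if $\chi\neq1$. This gives the lower bounds on $d_1,d_2$.

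Let $\varphi_1,\varphi_2$ be generators of the two summands over $\CC$. Off the branch points the fibre of the direct image is $\mathcal L_P\oplus\mathcal L_{\iota P}$, which gives the assertions on invertibility. Finally, $\Phi^\#\Phi$ is single-valued and $\iota$-invariant, and equals $\Phi^*\Phi$ on the ovals.
\end{proof}

\begin{lemma}\label{lem:isom}
Let $\Phi,F,V$ be as in Lemma \ref{lem:reflect}. Suppose that $\Phi$ is invertible off the branch points and that $\Phi^{-1}$ has order $-d$. Given a certificate \eqref{eq:cert}, let $\mathcal A$ be the column of the blocks $\sqrt q\,A_q$. Then $U:=\mathcal A\Phi^{-1}$ is a holomorphic section of $\Hom(V,V')$ of order $N/2-d$ that is isometric on $\Gamma$. Here $V'$ is a symmetric bundle whose monodromy matrices are diagonal with entries $\pm1$.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\mathcal A^*\mathcal A=F=\Phi^*\Phi$, so $U$ is isometric there. At a branch point $U$ is meromorphic and bounded along $\Gamma$, hence holomorphic. The remaining assertions hold because $\mathcal A$ has order $N/2$ and each $\sqrt q$ has monodromy $\pm1$.
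\end{proof}

The third lemma is a version for bundles of Bernstein's inequality on several intervals \cite{Bar95,Tot01}. The proof follows Baran's use of extremal functions.

\begin{lemma}\label{lem:bern}
Let $V,V'$ be symmetric bundles. Let $U$ be a holomorphic section of $\Hom(V,V')$ of order $k\ge0$ that is isometric on $\Gamma$. Continue a branch of $U$ once along $\Gamma_j$, and let $\xi$ be a constant unit vector. Then the curve $U\xi$ has length at most $2\pi k\,\mu(I_j)$.
\end{lemma}

\begin{proof}
For flat unit vectors $\xi,\nu$, the function
\[
f_{\xi,\nu}(P)=\tfrac12\Big(\nu^*U(P)\xi+\overline{\nu^*U(\tau P)\xi}\Big)
\]
is locally holomorphic and maps $\Gamma$ into $[-1,1]$. Let $g$ be the Green function of the complement of $[-1,1]$ with pole at $\infty$, extended by zero. Then $\max_{\xi,\nu}g(f_{\xi,\nu})$ is single-valued, continuous and subharmonic on $X_+\setminus\{\infty\}$. It vanishes on $\Gamma$ and is at most $kG+O(1)$. By the maximum principle it is at most $kG$.

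Near a point of $\Gamma_j$, use a holomorphic coordinate $t+is$ with $s=G$ on $X_+$. Put $Z(t)=U(t)\xi$. If $Z'(t_*)\ne0$, take $\nu=Z'(t_*)/|Z'(t_*)|$. Since $|Z|=1$, we have $f_{\xi,\nu}(t_*)=0$ and $f_{\xi,\nu}'(t_*)=|Z'(t_*)|$. As $g(z)=|\im z|+O(|z|^2)$ near $0$, it follows that
\[
|Z'(t_*)|\,s+O(s^2)=g\big(f_{\xi,\nu}(t_*+is)\big)\le ks\qquad(s\downarrow0).
\]
Thus $|Z'|\le k$. The length of $\Gamma_j$ in the coordinate $t$ is $2\pi\mu(I_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(1) Choose $j$ with $\mu(I_j)=\omega$. Let $K^*\supseteq K$ be the complement in $\RR\cup\{\infty\}$ of the two components of $(\RR\cup\{\infty\})\setminus K$ adjacent to $I_j$. It consists of $I_j$ and one other arc. Apply Lemma \ref{lem:test} to the character that takes the value $\sqrt{-1}$ on a loop around $I_j$. Then $d_1=d_2=1$.

Every branch point of $X^*$ lies over an endpoint of $K$. So $\Phi$, viewed as a multivalued function of $x$, is locally holomorphic on $X'$. Its branches differ by diagonal or antidiagonal unitary left factors. Hence Lemma \ref{lem:reflect} applies to $\Phi_n:=(x-a_1)^{(n-2)/2}\Phi$ and $F:=(x-a_1)^{n-2}\Phi^\#\Phi$. This polynomial has degree $n$, and $\Phi_n^{-1}$ has order $-n/2$.

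A certificate of degree $N$ for $F$ gives, by Lemma \ref{lem:isom}, an isometry $U$ of order $(N-n)/2$. Let $Z$ be its first column. One turn along $\Gamma_j$ multiplies $\Phi_n$ on the left by a diagonal matrix with first entry $\pm\sqrt{-1}$. It therefore multiplies each entry of $Z$ by $\pm\sqrt{-1}$. The initial and final values of $Z$ are then orthogonal for the real inner product, so their distance on the unit sphere is $\pi/2$. Lemma \ref{lem:bern} gives $\pi/2\le\pi(N-n)\omega$.

(2) We adapt an argument of Widom \cite{Wid71}. Let $\gamma_i\in J_i$ be the points where the maxima are attained, and let $\Sigma$ be the sum of the maxima. By symmetry under conjugation, each $\gamma_i$ is a critical point of $G(\cdot,z)$. Put $\Xi=\prod_i\beta_{\gamma_i}$ and $N=2m+D(K)$.

The character group of $\pi_1(\Omega)$ is a torus. So we can choose $\chi$ such that $\chi^{-2}$ is the character of $\Xi\beta_\infty^{-N}$. Lemma \ref{lem:test} with $K^*=K$ gives a polynomial of degree at most $2m$, which has a certificate of degree $N$. Let $u=(u_l)$ be the first column of the isometry in Lemma \ref{lem:isom}. It has order $N/2$, it satisfies $u^\#u=1$, and every $u_l^2$ has character $\chi^{-2}$.

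The maximum principle on $X_-$ gives $|u(\tau z)|\le e^{NG(z)/2}$. Since $1\le|u(z)|\,|u(\tau z)|$, we obtain $|u(z)|^2\ge e^{-NG(z)}$. Choose unimodular constants $\lambda_l$ with $\lambda_lu_l(z)^2\ge0$, and put
\[
f=\beta_\infty^N\,\Xi^{-1}\sum_l\lambda_lu_l^2 .
\]
Then $f$ is single-valued on $\Omega$, $|f|\le1$ on $\Gamma$, and $|f(z)|\ge e^{\Sigma-2NG(z)}$. Its only possible poles are simple poles at the $\gamma_i$, where $d\beta_z/\beta_z$ vanishes. On $\Gamma$ this differential is $2\pi\sqrt{-1}$ times harmonic measure at $z$. By the residue theorem $f(z)$ is an average of boundary values of $f$. Thus $|f(z)|\le1$ and $\Sigma\le2NG(z)$.
\end{proof}

\section{The Fej\'er-Riesz theorem on a union of two intervals}\label{sec:two}

In this section $m=2$. After a reflection of the line we may assume that $\omega=\mu(I_1)\le1/2$. We say that a symmetric line bundle, or a section of it, has \textbf{phase} $\theta\in\RR/\ZZ$ if a positive loop around $I_1$ acts by $e^{2\pi i\theta}$. The following lemma says that one additional degree can shift a phase by any amount up to $\omega/2$.

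\begin{lemma}\label{lem:step}
Let $0<|\sigma|\le\omega/2$. There are holomorphic sections $s_1,s_2$ of symmetric line bundles such that $s_1^\#s_1+s_2^\#s_2=1$. Both have order $1/2$, monodromy $-1$ around $\infty$, and phase congruent to $\sigma$ modulo $1/2$.
\end{lemma}

\begin{proof}
Replacing a section $s$ by $s^\#$ reverses its phase and preserves $s^\#s$, so assume $\sigma>0$. If $\sigma=\omega/2$, take $s_1=\beta_\infty^{-1/2}$ and $s_2=0$.

Let $\sigma<\omega/2$. For real $e\notin[a_1,b_2]$, apply Lemma \ref{lem:factor} with $n=1$ to whichever of $\pm(x-e)$ is positive on $K$. The factor $r_e$ satisfies
\[
\log|r_e(z)|^2=\log|z-e|+G(z,e)\qquad(z\in\Omega\setminus\{\infty\}),
\]
since the difference of the two sides is bounded, harmonic and zero on the boundary. So $r_e$ has phase $\mu_e(I_1)/2$.

The continuous function $e\mapsto\mu_e(I_1)$ tends to $1$ at $a_1$, to $\omega$ at $\pm\infty$, and to $0$ at $b_2$. Since $0<2\sigma<\omega<1-2\sigma<1$, there are $e_1<a_1$ and $e_2>b_2$ with $\mu_{e_1}(I_1)=1-2\sigma$ and $\mu_{e_2}(I_1)=2\sigma$. Take
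\[
s_1=\frac{r_{e_1}^\#}{\sqrt{e_2-e_1}},\qquad s_2=\frac{r_{e_2}}{\sqrt{e_2-e_1}} .
\]
Their phases are $\sigma-1/2$ and $\sigma$. The required identity is $(x-e_1)+(e_2-x)=e_2-e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The lower bound is Proposition \ref{prop:lower}(1). For the upper bound, let $F\succ0$ on $K$ have degree at most $n$. Put $d=\lceil1/(2\omega)\rceil$ and $N=n+d$.

In Lemma \ref{lem:factor} the monodromy around $\infty$ is scalar. Diagonalizing the monodromy around $I_1$ therefore splits $V$ into line bundles. So $F$ is a sum of terms $\psi^\#\psi$, where $\psi$ is a row of sections of a symmetric line bundle and has order $n/2$. The phase of $\psi$ is congruent modulo $1/2$ to some $\theta\in[-1/4,1/4]$. If $\theta\ne0$, apply Lemma \ref{lem:step} with $\sigma=-\theta/d$, and use
\[
\psi^\#\psi=(s_1\psi)^\#(s_1\psi)+(s_2\psi)^\#(s_2\psi)
\]
$d$ times in succession. This writes $F$ as a sum of terms $\psi^\#\psi$ in which $\psi$ has order $N/2$ and monodromy $\pm1$ along every loop.

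For such a $\psi$, choose $q\in\{1,\ x-a_1,\ b_2-x,\ (x-a_1)(b_2-x)\}$ so that $\sqrt q$ has the same signs as $\psi$ around $I_1$ and $I_2$. Then $\sqrt q\,\psi$ is single-valued and vanishes at the zeros of $q$. Hence $\sqrt q\,\psi=qA+wB$ with polynomial rows $A,B$. The $\iota$-even part of $\psi^\#\psi$ is
\[
q\,A^*A+\frac Rq\,B^*B .
\]
Both weights belong to $\cQ$. Both summands have degree at most $N$, because $qA$ and $wB$ have order $(N+\deg q)/2$. As $F$ is $\iota$-even, adding these expressions gives a certificate of degree $N$.
\end{proof}

\section{The Fej\'er-Riesz theorem on a finite union of intervals}\label{sec:upper}

Theorem \ref{thm:general} will follow from the next proposition. Certificates with the single weight $R$, and the final appeal to Theorem \ref{thm:FR}, also occur in \cite{JZ26}. Our construction of $B$ is different: it uses peak sections, obtained in the usual way from $L^2$ estimates for $\bar\partial$.

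\begin{proposition}\label{prop:upper}
Let $F$ be hermitian of degree at most $n$, with $F\succ0$ on $K$. There is a matrix polynomial $B$ with $\deg(RB^*B)\le n+C(1/\omega+\Lambda)$ such that $F-RB^*B\succeq0$ on $\RR$.
\end{proposition}

\subsection{Flat charts}

Put $\ell=\pi\omega$ and $y_j=h_j/\ell$. Define $y=\pm G/\ell$ on $X_\pm$ and $y=0$ on $\Gamma$. This function is harmonic on $X'$. Let $d\zeta$ be the holomorphic differential with $\im d\zeta=dy$. It vanishes only at the points over the $c_j$. Area $dA$ and the Laplacian $\Delta$ refer to the flat metric $|d\zeta|$.

For $0\le j\le m$, let $\cN_j$ be the set of points of $X'$ at which $|\re\Theta-t_j|<\ell/2$. Here $\re\Theta$ is extended to $\CC$ symmetrically under conjugation. These sets are disjoint because $t_j-t_{j-1}\ge\ell$. Continue $(\Theta-t_j)/\ell$ by reflection across $J_j$ and then across $\Gamma$. The description of the comb gives the following.
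\begin{itemize}
\item The result is a primitive $\zeta_j$ of $d\zeta$ on $\cN_j$, with $\im\zeta_j=y$ and $\zeta_j\circ\iota=-\zeta_j$. The points over $J_j$ lie in $\cN_j$, and there $\re\zeta_j=0$.
\item $\zeta_j$ maps $\cN_j$ properly onto the strip $|\re\zeta|<1/2$. It has degree one if $j\in\{0,m\}$. Otherwise it has degree two and is simply branched over $\pm iy_j$.
\item $\cN_j\setminus X_-$ is simply connected. So a symmetric bundle has a flat unitary frame on $\cN_j$ that is the same at $P$ and at $\tau P$. We fix such frames.
\end{itemize}

Put $\delta=1/64$. Define $\rho=\min(|\zeta_j|^2,1/4)$ on $\cN_j$, and $\rho=1/4$ elsewhere. If $P\in\cN_j$ and $|\re\zeta_j(P)|\le1/4$, let $\cD(P)$ be the part of $\cN_j$ where $|\zeta_j-\zeta_j(P)|<\delta$. For any other $P$, let $\cD(P)$ be the flat disc of radius $\delta$ about $P$. For a holomorphic section $u$ of a flat unitary bundle on $\cD(P)$,
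\begin{equation}\label{eq:mean}
|u(P)|^2\le C\int_{\cD(P)}|u|^2\,dA,\qquad |u(P)|^2\le C_1\,\rho(P)^2\int_{\cD(P)}|u|^2\rho^{-2}\,dA,
\end{equation}
where $C_1$ is absolute. The first inequality is the mean value inequality, since the sum of $|u|^2$ over the fibres of $\zeta_j$ is subharmonic. The second follows from it when $\rho(P)\geq1/16$. Otherwise apply the first to $u/\zeta_j^2$, which is holomorphic whenever the second integral is finite.

\subsection{Weights and peak sections}

We use the following case of the $L^2$ existence theorem of H\"ormander and Demailly. It is obtained by applying \cite[Th\'eor\`eme 5.1]{Dem82} on the Stein manifold $X'$ to the form $\bar\partial u_0\wedge d\zeta$.

\begin{theorem}\label{thm:L2}
Let $W$ be subharmonic on $X'$. Let $u_0$ be a smooth compactly supported section of a flat unitary bundle, with $\Delta W\ge1$ near its support. Then there is $v$ such that $(u_0-v)\,d\zeta$ is holomorphic on $X'$ and
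\[
\int|v|^2e^{-W}dA\le4\int|\partial u_0/\partial\bar\zeta|^2e^{-W}dA,
\]
provided the right side is finite. The solution of least norm depends linearly on $u_0$.
\end{theorem}

The section $u_0-v$ may have poles at the zeros of $d\zeta$. We exclude them by giving $W$ logarithmic singularities there. The next lemma measures the cost of doing so, and is the only place where $\Lambda$ enters.

\begin{lemma}\label{lem:weight}
There is a subharmonic function $W_1$ on $X'$ with $0\le W_1\le C(1+\omega\Lambda)|y|$ that vanishes for $|y|\le1$. It satisfies $\Delta W_1\ge400$ on the sets $\{|\zeta_j\mp iy_j|<1/4\}$ for all $1\le j<m$ with $y_j>3$.
\end{lemma}

\begin{proof}
For these $j$ put $E_j=\{|\zeta_j-iy_j|<1/4\}\subset X_+$ and $\Pi_j(P)=\int_{E_j}G(P,\cdot)\,dA$. Let $\Pi=\sum_j\Pi_j$. We claim that $\Pi\le\kappa y$ on $X_+$, with $\kappa=C(1+\omega\Lambda)$.

For $h>0$ the function $\min(y,h)$ is bounded and vanishes on $\Gamma$, and its Laplacian is minus arc length on $\{y=h\}$. Therefore
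\[
\int_{\{y=h\}}G(P,\cdot)\,|d\zeta|=2\pi\min(y(P),h).
\]
Integrating over $|h-y_j|<1/4$ gives $\Pi_j\le\pi y$.

The larger sets $\{|\zeta_j-iy_j|<1/2\}$ are disjoint, and are discs in the coordinates $\sqrt{\zeta_j-iy_j}$. Harnack's inequality in both variables gives $\Pi_i\le C\,G(c_i,c_j)$ on $\overline{E_j}$ for $i\ne j$. On $\overline{E_j}$ we thus have $\sum_{i\ne j}\Pi_i\le C\Lambda h_j\le C\omega\Lambda y$. So the claim holds on the sets $\overline{E_j}$. Elsewhere it follows from the maximum principle.

Put $W_1=100\max\{0,\,2\kappa(y-1)-\Pi\}$ on $X_+$, and extend it by $W_1\circ\tau=W_1$. For $y\ge2$ the second term in the maximum is nonnegative, so $\Delta W_1=200\pi$ on $E_j$.
\end{proof}

Sections of the dual bundle $V^*$ are written as rows.

\begin{lemma}\label{lem:peak}
For every $\varepsilon>0$ there are $M\ge50$ and $C_\varepsilon$, depending only on $\varepsilon$, such that the following holds with $k=C_\varepsilon(1/\omega+\Lambda)$ for every symmetric bundle $V$ of rank $p$.
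\begin{enumerate}
\item There is a linear map $\eta\mapsto u_\eta$ from rows $\eta=(\eta_0,\dots,\eta_m)\in(\CC^p)^{m+1}$ to holomorphic sections of $V^*$ of order $k$, such that
\[
|u_\eta-e^{-M\zeta_j^2}\eta_j|\le\varepsilon\rho|\eta|\qquad\text{where }|\zeta_j|\le1/4\text{ and }|y|\le4\delta,
\]
and $|u_\eta|\le\varepsilon|\eta|$ at all other points of $\Gamma$.
\item Let $0\le j\le m$ and $y_*\ge4\delta$, and let $\eta\in\CC^p$ be a row. There is a holomorphic section $u$ of $V^*$ of order $k$ that equals $\eta$ wherever $\zeta_j=\pm iy_*$, and satisfies $\int_{|y|<\delta}|u|^2\rho^{-2}dA\le\varepsilon|\eta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The weights.} Let $\lambda(s)=\log|s|^2-|s|^2+1$ for $|s|\le1$, and $\lambda(s)=0$ otherwise. Put $L_{j,a}=\lambda(4(\zeta_j-a))$ on $\cN_j$ for imaginary $a$, extended by zero. Then $L_{j,a}\le0$, and $e^{-L_{j,a}}$ is comparable to $\max(1,|\zeta_j-a|^{-2})$ on $\cN_j$. Also $\Delta L_{j,a}\ge-64$ on its support. Let $\phi(y)=y^2$ for $|y|\le4$, and $\phi(y)=8|y|-16$ otherwise. Define
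\[
L=2\sum_{j=0}^mL_{j,0}+\frac12\sum_{j=1}^{m-1}\big(L_{j,iy_j}+L_{j,-iy_j}\big),\qquad W=4M\phi(y)+W_1+L .
\]
For part (2), with $j$ and $y_*$ given, we use instead
\[
W_*=W+\phi_*(y)+L_{j,iy_*}+L_{j,-iy_*}.
\]
Here $\phi_*$ is even, $\phi_*(0)=\phi_*'(0)=0$, and $\phi_*''$ is $400$ times the indicator of $\{||y|-y_*|<1\}$. Thus $0\le\phi_*\le800|y|$.

At any point the terms $L_{j,a}$ contribute at least $-320$ to the Laplacian. The support of each lies in a set where $4M\phi(y)$, $W_1$ or $\phi_*(y)$ has Laplacian at least $400$. So $W$ and $W_*$ are subharmonic. Moreover $\Delta W\ge1$ for $|y|<4$, and $\Delta W_*\ge1$ for $||y|-y_*|<1$. We record three further properties.

(a) For either weight, the section $u=u_0-v$ from Theorem \ref{thm:L2} is holomorphic. Indeed, at a zero of $d\zeta$ take the coordinate $s$ with $s^2=\zeta_j\mp iy_j$. The weight is at most $\log|s|^2+O(1)$, and $dA$ is $4|s|^2$ times Lebesgue measure. So $u$ is square integrable in $s$ and has no pole.

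(b) Both weights are at most $C(M+\omega\Lambda)|y|$, and $e^{|y|}$ is comparable to $|x|^{1/\ell}$ near infinity. By \eqref{eq:mean}, $u$ has order $k=CM(1/\omega+\Lambda)$.

(c) We have $e^{-L}\ge c\rho^{-2}$ everywhere. If $E\subset\cN_j$ is the preimage of a subset of $\{|\zeta|\ge3\delta\}$ of diameter at most $1$, then $\int_Ee^{-L}dA\le C$. Indeed, at each point of $E$ one of the distances $|\zeta_j\mp iy_j|$ is at least $3\delta$, and the reciprocal of the other is locally integrable.

\smallskip
\emph{Proof of (1).} Fix a smooth cutoff $\vartheta$ that equals $1$ on $|\zeta|\le1/3$, is supported in $|\zeta|<1/2$, and takes values in $[0,1]$. Apply Theorem \ref{thm:L2} with the weight $W$ to
\[
u_0=\sum_j\vartheta(\zeta_j)e^{-M\zeta_j^2}\eta_j,
\]
and put $u_\eta=u_0-v$. The summands have disjoint supports, and $|e^{-M\zeta_j^2}|^2e^{-4My^2}=e^{-2M|\zeta_j|^2}$. By (c),
\[
\int|v|^2e^{-W}dA\le Ce^{-2M/9}|\eta|^2,
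\]
with no dependence on $m$. For $|y|<5\delta$ we have $e^{-W}\ge c\,e^{-100M\delta^2}\rho^{-2}$. Hence
\[
\int_{|y|<5\delta}|v|^2\rho^{-2}dA\le Ce^{-M/6}|\eta|^2 .
\]
If $|\zeta_j(P)|\le1/4$ and $|y(P)|\le4\delta$, then $v$ is holomorphic on $\cD(P)$. The second inequality in \eqref{eq:mean} gives $|v(P)|\le Ce^{-M/12}\rho(P)|\eta|$. If $P$ is any other point of $\Gamma$, then $|u_0|\le e^{-cM}|\eta|$ on $\cD(P)$. The first inequality in \eqref{eq:mean}, applied to $u_\eta$, gives $|u_\eta(P)|\le Ce^{-cM}|\eta|$.

\smallskip
\emph{Proof of (2).} Apply Theorem \ref{thm:L2} with the weight $W_*$ to
\[
u_0=\Big(\vartheta\big((\zeta_j-iy_*)/\delta\big)+\vartheta\big((\zeta_j+iy_*)/\delta\big)\Big)\eta .
\]
On the support of $\bar\partial u_0$ we have $|y|\ge3\delta$, and the terms $L_{j,\pm iy_*}$ are bounded by an absolute constant. So (c) gives $\int|v|^2e^{-W_*}dA\le Ce^{-36M\delta^2}|\eta|^2$. Near the points where $\zeta_j=\pm iy_*$, the section $v$ is holomorphic and $e^{-W_*}dA$ is not integrable. Hence $v$ vanishes at these points, and $u=u_0-v$ equals $\eta$ there. For $|y|<\delta$ we have $u=-v$ and $e^{-W_*}\ge c\,e^{-4M\delta^2}\rho^{-2}$. Therefore
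\[
\int_{|y|<\delta}|u|^2\rho^{-2}dA\le Ce^{-32M\delta^2}|\eta|^2 .
\]
Both parts follow by taking $M$ large in terms of $\varepsilon$.
\end{proof}

\subsection{Construction of the certificate}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take $V$ and $\Psi$ from Lemma \ref{lem:factor}, and apply Lemma \ref{lem:peak} with $\varepsilon=\min(1/2,1/C_1)$. Let $U_1$ be the matrix of sections defined by $\eta U_1=u_\eta$. Let $\mathcal H$ be the space of holomorphic sections $u$ of $V^*$ of order $k$ with
\[
\|u\|^2:=C_1\int_{|y|<\delta}|u|^2\rho^{-2}dA<\infty .
\]
It has finite dimension, since $u\mapsto u\Psi$ embeds it into a space of functions of fixed order. Let the rows of $U_2$ be an orthonormal basis of $\mathcal H$. Let $U$ be the column with blocks $U_1$ and $U_2$. The function $U\Psi$ is single-valued of order $k+n/2$. Define the polynomial $B$ by
\[
wB(x)=\tfrac12\big((U\Psi)(P)-(U\Psi)(\iota P)\big),\qquad P=(x,w).
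\]
Then $\deg(RB^*B)\le n+2k$. Fix $\xi\in\CC^p$. We show that $\xi^*(F-RB^*B)\xi\ge0$ on $\RR$.

\smallskip
\noindent\textbf{Case 1:} $x\in K$. On $\Gamma$ we have $\|U_2\|\le\rho$ by \eqref{eq:mean}. We also have $\|U_1\|\le1-\rho$ there. Indeed, if $|\zeta_j|\le1/4$, then $\|U_1\|\le e^{-M\rho}+\varepsilon\rho\le1-\rho$, and elsewhere $\|U_1\|\le1/2$. Thus $\|U\|\le1$ on $\Gamma$. Since $|\Psi(P)\xi|^2=|\Psi(\iota P)\xi|^2=\xi^*F(x)\xi$, we obtain
\[
R(x)|B(x)\xi|^2=|wB(x)\xi|^2\le\xi^*F(x)\xi .
\]

\noindent\textbf{Case 2:} $x\in J_j$. Let $P\in X_+$ lie over $x$, so that $\tau P=\iota P$. In the frame on $\cN_j$ write
\[
\Psi(P)\xi=\xi_0+\xi_1,\qquad\Psi(\iota P)\xi=\xi_0-\xi_1 .
\]
Then $\xi^*F(x)\xi=(\xi_0-\xi_1)^*(\xi_0+\xi_1)$. This number is real, so it equals $|\xi_0|^2-|\xi_1|^2$. As $R(x)=-|w|^2$, it suffices to prove that $|wB(x)\xi|\ge|\xi_1|$ whenever $|\xi_1|>|\xi_0|$.

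Suppose first that $y=y(P)\le4\delta$. At $P$ and at $\iota P$ we have $\zeta_j^2=-y^2$. So at both points $U_1$ differs by at most $\varepsilon y^2$ in norm from $e^{My^2}$ times the inclusion of $\CC^p$ as the $j$-th block. Hence
\[
|wB(x)\xi|\ge e^{My^2}|\xi_1|-\varepsilon y^2\big(|\xi_0|+|\xi_1|\big)\ge|\xi_1| .
\]

Suppose now that $y(P)>4\delta$. Lemma \ref{lem:peak}(2) gives $u\in\mathcal H$ with $\|u\|\le1$ and $u(P)=u(\iota P)=\xi_1^*/|\xi_1|$. This section is a combination of the rows of $U_2$ with a coefficient vector of length at most $1$. Hence
\[
|wB(x)\xi|\ge\tfrac12\big|(u\Psi)(P)\xi-(u\Psi)(\iota P)\xi\big|=|\xi_1| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Theorem \ref{thm:FR} to the polynomial $F-RB^*B$ of Proposition \ref{prop:upper}. Together with Subsection \ref{ssec:red}, this gives the upper bound.

Proposition \ref{prop:lower}(1) gives $m\le1/\omega\le2D(K)$. Part (2), with $z=c_j$, gives $\Lambda\le2D(K)+4m\le10D(K)$. Hence $1/\omega+\Lambda\le12D(K)$.
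\end{proof}

\section{Proof of Theorem \ref{thm:log} and Corollary \ref{cor:length}}\label{sec:log}

\subsection{The bounds in Theorem \ref{thm:log}}

The lower bound is Proposition \ref{prop:lower}(1). For the upper bound we show that, for $i\ne j$,
\begin{equation}\label{eq:green}
\frac{G(c_i,c_j)}{G(c_j)}\le\frac1{|i-j|\,\omega}.
\end{equation}
Summing over $i$ then gives $\Lambda\le2(1+\log m)/\omega$, and Theorem \ref{thm:general} applies.

Let $0<\alpha<G(c_i,c_j)/G(c_j)$ and $H=G(\cdot,c_i)-\alpha G$. The set $\{H>0\}$ is bounded and contains $c_j$. By the maximum principle, the component containing $c_j$ also contains $c_i$. Since $H(\bar z)=H(z)$, these points are joined by a path in $\{H>0\}$ that stays in the closed upper half-plane.

This path and its mirror image form a closed curve that winds around the $|i-j|$ intervals of $K$ between $c_i$ and $c_j$. The minimum principle inside the curve gives $H\ge0$ near these intervals. Comparing normal derivatives, we find that $\mu_{c_i}\ge\alpha\mu$ on them. Thus $1\ge\alpha|i-j|\omega$, which proves \eqref{eq:green}.

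\subsection{The example in Theorem \ref{thm:log}}

Let $K$ correspond to the comb with $t_j=\pi j/m$ and $h_j=4^{j+1}$. Then $\omega=1/m$. The case $m=2$ is trivial, so assume $m\ge3$.

For $2\le i<m$, let $\Omega_i$ be the component of $\{z\in\Omega:G(z)<h_i\}$ that contains $c_1$, and let $G_i\le G(\cdot,c_1)$ be its Green function with pole $c_1$. In the metric $|d\Theta|$, the part of $\Omega_i$ where $G>h_{i-1}$ is a flat cylinder of circumference $2\pi i/m$. Let $S_i$ be the circle $\{G=h_i/2\}$ on this cylinder. It meets the gap $J_i$.

The function $\frac12\min(G,h_i-G)$ vanishes on $\partial\Omega_i$, and its Laplacian is minus arc length on $S_i$. Evaluating it at $c_1$ gives
\[
\frac{h_1}2=\frac1{2\pi}\int_{S_i}G_i\,|d\Theta| .
\]
So the mean of $G_i$ over $S_i$ is $mh_1/(2i)$. The circle has length at most $2\pi$ and lies at distance at least $16$ from the ends of the cylinder. Harnack's inequality therefore gives
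\[
\max_{J_i}G(\cdot,c_1)\ge c\,mh_1/i.
\]
By Proposition \ref{prop:lower}(2) with $z=c_1$, we get $D(K)+2m\ge c\,m\log m$. Since $2m\le4D(K)$, the proof is complete. \qed

\subsection{Proof of Corollary \ref{cor:length}}

Harmonic measure increases with the domain. So $\mu(I_j)$ is at least the mass of $I_j$ for the arcsine distribution on $[a_1,b_m]$. That mass is at least $2(b_j-a_j)/(\pi(b_m-a_1))$. Now apply Theorem \ref{thm:log}. \qed

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:two} gives the exact rate of the blow-up when an interval shrinks to a point. Let $K=[0,\varepsilon]\cup[1,2]$. In the complement of $[1,2]$, consider the Green potential of the arcsine distribution on $[0,\varepsilon]$. It equals $\log(1/\varepsilon)+O(1)$ on $[0,\varepsilon]$, and $\log(3+2\sqrt2)+O(\varepsilon)$ at $\infty$. Comparing it with the harmonic measure of $[0,\varepsilon]$ yields
\[
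D(K)=\frac{\log(1/\varepsilon)}{2\log(3+2\sqrt2)}+O(1).
\]
At $\varepsilon=0$ the increment drops to $0$ by Theorem \ref{thm:known}(1).
\item By the duality in \cite[Proposition 2.2]{SZ25}, a sequence of symmetric matrices $\Gamma_0,\dots,\Gamma_n$ has a representing matrix measure on $K$ if and only if it extends to degree $n+D(K)$ with positive semidefinite localizing matrices for all $q\in\cQ$. Since the cones of certificates are closed, a separation argument shows that no smaller increment works for all degrees and sizes.
\item Two questions remain open. For $m\ge3$ we determine $D(K)$ only up to an absolute factor, which we have not computed. Sets with isolated points are not covered by our theorems.
\end{enumerate}
\end{remark}

\end{document}
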